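\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\begin{document}

\title{5-connected planar graphs have exponentially many Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.}
We prove that every 5-connected planar graph has exponentially many Hamiltonian cycles. This was known for triangulations. We obtain the same conclusion for 4-connected planar graphs of minimum degree 5 and bounded maximum degree, and hence for all 5-regular 4-connected planar graphs. The 4-regular case remains open.
\end{minipage}
\end{center}

\vspace{10mm}

\section{Introduction}

Every 4-connected planar graph is Hamiltonian, by Tutte's theorem~\cite{Tu56}. For triangulations, a good deal is known about the number of Hamiltonian cycles. The double wheel on $n$ vertices is 4-connected and has only $2(n-2)(n-4)$ of them~\cite{HST79}, and Liu, Wang and Yu~\cite{LWY22} proved a quadratic lower bound for all 4-connected planar triangulations. Alahmadi, Aldred and Thomassen~\cite{AAT20} showed that the number is exponential for 5-connected planar triangulations, and Lo and Qian~\cite{LQ22} extended this to 4-connected ones with $O(n)$ separating sets of size 4. When the faces are arbitrary, the general bound for 4-connected planar graphs is the linear one of Brinkmann and Van Cleemput~\cite{BV21}. To our knowledge, no superpolynomial bound was available even for 5-connected planar graphs.

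Thomassen and Zamfirescu~\cite{TZ21} constructed infinitely many 4-regular 4-connected Hamiltonian graphs with a bounded number of Hamiltonian cycles, and asked about 5-regular 5-connected graphs. They also suggested that in the planar 4-regular 4-connected case the number might grow exponentially. (It can be bounded for planar 4-regular 3-connected graphs~\cite{Za22}.) In this note we establish exponential growth in degree 5. It holds for every 5-connected planar graph, regular or not (Theorem~1), and for every 5-regular 4-connected planar graph (Theorem~2). A Hamiltonian cycle of even length is the union of two perfect matchings, so those of our graphs that have even order also have exponentially many perfect matchings. For triangulations this consequence was noted in~\cite{GJVZ26}.

Thomason's theorem~\cite{Th78} gives a second Hamiltonian cycle in every Hamiltonian regular graph of odd degree. The corresponding statement for degree 4 is Sheehan's conjecture~\cite{Sh75}, and the statement is now known for all degrees at least 17~\cite{LLN26}. Such results do not give bounds that grow with the order. We use instead the idea of~\cite{AAT20}: delete many edges while preserving 4-connectivity, and apply Tutte's theorem. Two difficulties arise in our setting. First, a long face can join two distant deleted edges into a small cut. We use Euler's formula to show that, in the 5-connected case, every Hamiltonian cycle has linearly many edges for which this cannot happen. Second, if there are 4-cuts, then few edges of a given Hamiltonian cycle may be deletable at all. We repair such a cycle by rerouting it, one 4-cut at a time.

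We do not settle the planar 4-regular case raised in~\cite{TZ21}, where no edge can be deleted. Nor do we know if the bound on the maximum degree in Theorem~2 is needed. We make no attempt to optimize the constants, which are extremely close to 1.

\section{5-connected planar graphs with many Hamiltonian cycles}

\noindent \textbf{Theorem 1.} \emph{There is a constant $\alpha>1$ such that every $5$-connected planar graph on $n$ vertices has at least $\alpha^n$ Hamiltonian cycles.}

\bigskip

Throughout the note, $G$ is a simple 4-connected plane graph with $n$ vertices and minimum degree at least 5. Each face is bounded by a cycle. Two faces \emph{meet} if they have a common vertex, and then they share just one vertex or just one edge with its ends. An edge $e$ is \emph{critical} if $G-e$ is not 4-connected. We use Tutte's theorem~\cite{Tu56} in the following form: every edge of a 4-connected planar graph lies in a Hamiltonian cycle.

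Fix an integer $K\ge 1000$. A vertex is \emph{big} if its degree exceeds $K$, and a face is \emph{big} if its length exceeds $K$. A face is \emph{clean} if it is not big and has no big vertex. An edge $e$ is \emph{good} if it is not critical and its two faces can be named $f,g$ so that $f$ is clean and at least one of the following holds:\\[1mm]
(i) $g$ is clean;\\
(ii) $g$ is not big, and $f$ meets no big face;\\
(iii) every face other than $g$ which meets $f$ is clean.
\smallskip

Let $\Gamma$ be the graph whose vertices are the non-big vertices of $G$, two of them being adjacent if they lie on a common non-big face. The ends of a good edge belong to $\Gamma$. A vertex of $\Gamma$ is \emph{near} a good edge $e$ if its distance in $\Gamma$ from an end of $e$ is at most 2. Two good edges are \emph{close} if some vertex is near both. A ball of radius 2 in $\Gamma$ has at most $K^4$ vertices. So each good edge is close to at most $D=2K^9$ good edges, itself included.

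\bigskip

\noindent \textbf{Lemma 1.} \emph{If $F$ is a set of good edges, no two of which are close, then $G-F$ is $4$-connected.}

\bigskip

\noindent \emph{Proof.} Suppose not. Then $V(G)$ has a partition into $A,B,T$ such that $A,B$ are non-empty, $|T|\le3$, and the set $F_0$ of edges between $A$ and $B$ is contained in $F$. Since $G$ is 4-connected and no edge of $F$ is critical, $|F_0|\ge2$.

Let $e\in F_0$, with faces $f,g$ as in the definition of a good edge. A non-big face of $e$ contains no other edge of $F$. Its boundary minus $e$ is a path from $A$ to $B$, which therefore has an interior vertex in $T$. In particular, $f$ contains a vertex $a\in T$. This vertex is near $e$ and does not lie on $g$. We observe the following.

\smallskip
\noindent $(*)$ \emph{If} (ii) \emph{or} (iii) \emph{holds, and $a$ is the only vertex of $T$ on $f$, then some non-big face $\varphi\neq f,g$ contains $a$ and another vertex of $T$.}
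\smallskip

Indeed, no face at $a$ is big. If $a$ has a neighbour in $T$, take a face containing the edge between them. Otherwise all neighbours of $a$ are in $A\cup B$, and its two neighbours on $f$ lie one in $A$ and one in $B$. Going around $a$, we find a second face $\varphi$ with this property. The boundary of $\varphi$ minus $a$ is a path from $A$ to $B$. It does not contain $e$, as $\varphi\ne f,g$. It contains no other edge of $F$, as the ends of such an edge would be near $e$. So it contains a vertex of $T$, which proves $(*)$.

We next find a vertex $s\in T\setminus\{a\}$ which either is near $e$, or is big and lies on $g$. If $g$ is not big, take a vertex of $T$ on $g$. If $g$ is big, then (iii) holds and all faces at $a$ are clean. In that case $f$ or the face $\varphi$ of $(*)$ contains a second vertex of $T$, and this vertex is near $e$.

Let $e'$ be another edge of $F_0$, with corresponding vertices $a',s'$. No vertex is near both $e$ and $e'$. Hence $a\ne a'$, and neither $s$ nor $s'$ belongs to $\{a,a'\}$. It follows that $s=s'$, that $T=\{a,a',s\}$, and that $s$ is big and lies on $g$. Thus $g$ is not clean, so (ii) or (iii) holds for $e$. The face $f$ contains neither $s$ nor $a'$, so $(*)$ applies. The resulting face $\varphi$ does not contain $a'$, which would otherwise be near $e$. Hence it contains $s$.

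There is now a simple closed curve which runs from $a$ through $f$, crosses $e$, runs through $g$ to $s$, and returns to $a$ through $\varphi$. It shows that $\{a,s\}$ separates the ends of $e$ in $G-e$. So $e$ is critical, a contradiction. \hfill $\Box$

\bigskip

\noindent \textbf{Lemma 2.} \emph{Let $0<p\le1/D$. There is a random edge set $F$, of expected size at most $3pn$, such that $G-F$ is always $4$-connected and every set of $t$ good edges is disjoint from $F$ with probability at most $\exp(-pt/(3D^2))$.}

\bigskip

\noindent \emph{Proof.} Select each good edge independently with probability $p$. Let $F$ consist of the selected edges which are close to no other selected edge. Lemma~1 applies to $F$, and $G$ has fewer than $3n$ edges.

A good edge $e$ belongs to $F$ with probability at least $p(1-p)^{D-1}\ge p/3$, and this event depends only on the edges close to $e$. Among any $t$ good edges we can greedily choose at least $t/D^2$ such that no edge is close to two of them. For these edges the events are independent, and the bound follows. \hfill $\Box$

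\bigskip

\noindent \textbf{Lemma 3.} \emph{Let $K=1000$. Every Hamiltonian cycle $C$ of $G$ has at most $24n/25$ edges which are neither critical nor good.}

\bigskip

\noindent \emph{Proof.} Let $a_1$ and $a_0$ be the sums of $d(v)-5$ over the big and the non-big vertices $v$, respectively. Let $b_1$ and $b_0$ be the sums of $|f|-3$ over the big and the non-big faces $f$, respectively. All terms are non-negative, and Euler's formula gives
$$a_0+a_1+2b_0+2b_1=n-12.$$
The number $q$ of big vertices is at most $n/996$, and at most $2q$ edges of $C$ have a big end. The total length of the big faces is at most $1.01b_1$.

Consider the edges which are neither critical nor good, have no big end, and lie on no big face. Let $x$ be the number of them with no clean face, and $y$ the number of the others. By (i) and (ii), each of the latter has exactly one clean face, and that face meets a big face.

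At most $a_1+5q$ faces contain a big vertex. Such a face $f$ has at most $1+(|f|-3)$ edges with no big end. Hence
$$2x+y\le a_1+5q+b_0.$$
At most $1.01b_1$ vertices lie on big faces, and the non-big ones among them have total degree at most $5.05b_1+a_0$. This bounds the number of clean faces which meet a big face. Adding up their lengths, we get
$$y\le 3(5.05b_1+a_0)+b_0\le 16b_1+3a_0+b_0.$$
Since $x+y\le0.95(2x+y)+0.05y$, the number of edges to be counted is at most
\begin{align*}
2q+1.01b_1+x+y&\le 7q+0.15a_0+0.95a_1+b_0+1.81b_1\\
&\le 7q+0.95n<0.96n. \tag*{$\Box$}
\end{align*}

\medskip

\noindent \emph{Proof of Theorem 1.} A 5-connected graph has no critical edge. So, with $K=1000$, every Hamiltonian cycle has at least $n/25$ good edges. Take $F$ from Lemma~2 with $p=1/D$. Any given Hamiltonian cycle avoids $F$ with probability at most $\exp(-n/(75D^3))$. But by Tutte's theorem some Hamiltonian cycle always avoids $F$. Hence there are at least $\exp(n/(75D^3))$ Hamiltonian cycles. \hfill $\Box$

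\section{5-regular 4-connected planar graphs with many Hamiltonian cycles}

In this section we allow 4-cuts, that is, separating sets of four vertices. Of regularity we need only an upper bound on the degrees.

\bigskip

\noindent \textbf{Theorem 2.} \emph{For every integer $\Delta\ge5$ there is a constant $\beta>1$ such that every $4$-connected planar graph on $n$ vertices, with all degrees between $5$ and $\Delta$, has at least $\beta^n$ Hamiltonian cycles.}

\bigskip

From now on $G$ has maximum degree at most $\Delta$. We first show that, for large $K$, almost all non-critical edges are good.

\bigskip

\noindent \textbf{Lemma 4.} \emph{If $K\ge\Delta$, then at most $250\Delta n/K$ edges of $G$ are neither critical nor good.}

\bigskip

\noindent \emph{Proof.} There are no big vertices, and the number $b$ of big faces is at most $6n/K$. At most $3b$ edges lie on two big faces, since the dual graph is simple and planar. Let $Q$ be the set of the other edges which are neither critical nor good. By (i) and (iii), each $e\in Q$ lies on a big face $g$ and on a non-big face $f$, and $f$ meets a big face other than $g$.

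Walk clockwise around $f$ from the midpoint of $e$, and let $a(e)$ be the first vertex which lies on a big face $g'\ne g$. Any other edge of $Q$ on $f$ lies on a big face different from $g$, so the walk stops before entering such an edge. The walks on a given face are therefore pairwise disjoint. In particular, each vertex equals $a(e)$ for at most $\Delta$ edges $e$. So we can greedily choose $Q'\subseteq Q$ with $|Q'|\ge|Q|/(6\Delta)$ such that the sets $e\cup\{a(e)\}$, $e\in Q'$, are pairwise disjoint.

Place a point in each big face. For $e\in Q'$, draw an arc which starts at the point in $g$, crosses $e$, follows the walk inside $f$, passes through $a(e)$, and ends at the point in $g'$. These arcs can be drawn so that they form a loopless plane multigraph on $b$ vertices.

Suppose three arcs join the same two faces. These faces share at most two vertices, so one of the three corresponding edges, say $e$, does not have $a(e)$ as an end. Let $e'$ be another of the three. The arcs of $e$ and $e'$ form a simple closed curve which separates the ends of $e$. So $a(e)$, $a(e')$ and one end of $e'$ separate the ends of $e$ in $G-e$, contrary to $e$ being non-critical.

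Thus $|Q'|\le6b$, and $3b+|Q|\le3b+36\Delta b\le250\Delta n/K$. \hfill $\Box$

\bigskip

It remains to find Hamiltonian cycles with many non-critical edges. We need two known results.

\smallskip
\noindent \textbf{The three edge lemma} (Thomas and Yu~\cite{TY94}, Sanders~\cite{Sa96}). \emph{Let $H$ be a $2$-connected plane graph and let $e_1,e_2,e_3$ be edges of its outer cycle. Then $H$ has a cycle $Z$ through $e_1,e_2,e_3$ such that every component of $H-V(Z)$ has at most three neighbours on $Z$.}

\smallskip
\noindent \textbf{The atom lemma} (Mader~\cite{Ma71}). \emph{In a non-complete graph of connectivity $k$, let $A$ be a smallest component that can be obtained by deleting a separating set of $k$ vertices. If some separating set of $k$ vertices intersects $A$, then $|A|\le k/2$.}

\bigskip

\noindent \textbf{Lemma 5.} \emph{Put $m=400\Delta^2$ and $\delta=1/(100m)$. Let $F$ be a set of at most $\delta n$ edges such that $G-F$ is $4$-connected. Then $G-F$ has a Hamiltonian cycle with at least $\delta n$ edges which are not critical in $G$.}

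\bigskip

\noindent \emph{Proof.} We may assume that $G$ has a 4-cut, as otherwise no edge is critical. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$ in $G$.

\medskip
\noindent \emph{Pieces.} A component left by a 4-cut has at least four vertices. For if it had $k\le3$ vertices, then by contracting another component to a vertex we would find a bipartite planar graph with $k+5$ vertices and at least $k(6-k)+4>2(k+5)-4$ edges. Let $A$ be the vertex set of a smallest such component, taken over all 4-cuts. By the atom lemma, no 4-cut intersects $A$.

Every non-empty $X\subseteq V(G)\setminus A$ has $|N(X)|\ge4$. If equality holds, we call $X$ a \emph{piece}. Then $N(X)$ is a 4-cut unless $X=V(G)\setminus A$. Since
$$|N(X\cap Y)|+|N(X\cup Y)|\le|N(X)|+|N(Y)|,$$
the intersection and the union of two intersecting pieces are pieces.

\smallskip
\noindent (1) \emph{Every critical edge can be written as $uv$ so that some piece contains $v$, but neither $u$ nor any other neighbour of $u$.}
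\smallskip

To see this, let a set $T$ of at most three vertices separate $G-uv$. Then $G-T-uv$ has two components, one containing $u$ and one containing $v$. Each has at least two vertices, since the degrees are at least 5. So $T\cup\{u\}$ and $T\cup\{v\}$ are 4-cuts. Hence $A$ lies in one of the two components, say that of $u$, and the other is the required piece.

Let $\mathcal L$ be a maximal family of pieces any two of which are disjoint or nested. We view $\mathcal L$ as a forest, the children of $X$ being the maximal members properly contained in $X$. A minimal piece is contained in every piece which it intersects. So the leaves of $\mathcal L$ are precisely the minimal pieces. Let $\ell$ be their number.

\smallskip
\noindent (2) \emph{Every critical edge has an end in $N(X)$ for some $X\in\mathcal L$.}
\smallskip

Suppose this fails for $uv$, and let $Y$ be the piece given by (1). Each member of $\mathcal L$ contains both or neither of $u,v$. Intersect $Y$ with the smallest member containing both, if there is one, and call the result $Y_1$. Add to $Y_1$ all members which intersect it and contain neither $u$ nor $v$. We obtain a piece which is disjoint from or nested with every member of $\mathcal L$, and which therefore belongs to $\mathcal L$. It contains $v$ but not $u$, a contradiction.

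\medskip
\noindent \emph{Blocks.} By Tutte's theorem, $G-F$ has a Hamiltonian cycle $C_0$. We may assume that fewer than $\delta n$ of its edges are non-critical.

Let $M$ be a minimal piece. It is properly contained in $V(G)\setminus A$, as $V(G)\setminus(A\cup N(A))$ is a piece. So $N(M)$ is a 4-cut and $|M|\ge4$. Hence $C_0$ has an edge with both ends in $M$, for otherwise it would not leave $M\cup N(M)$. This edge is not critical, since the piece given by (1) would intersect $M$ without containing it. Thus $\ell<\delta n$. Also, (2) gives $8|\mathcal L|\ge(1-\delta)n$, and so $|\mathcal L|\ge n/9$.

At least $|\mathcal L|-2\ell$ members of $\mathcal L$ have exactly one child, and they form at most $2\ell$ paths in the forest. Cut these paths into stretches of $m$ consecutive members, discarding the remainders. Each stretch gives a \emph{block}, that is, a sequence $X_0\supset X_1\supset\dots\supset X_m$ in which $X_{i+1}$ is the only child of $X_i$. The \emph{zone} of the block is
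$$U=X_0\setminus(X_m\cup N(X_m)).$$
The zones are pairwise disjoint. We discard every block whose zone contains an end of an edge of $F$. The number of blocks left is at least
$$\frac{n/9-2\delta n}{m}-2\delta n-2\delta n\ge\delta n.$$
We shall prove the following for each of them.

\smallskip
\noindent (3) \emph{For every Hamiltonian cycle $C$ of $G-F$, there is a Hamiltonian cycle of $G-F$ which has a non-critical edge with both ends in $U$, and which agrees with $C$ on all edges having no end in $X_0$.}
\smallskip

This implies the lemma. Start with $C_0$ and apply (3) to the blocks in order of non-increasing $|X_0|$. The set $X_0$ of a block is disjoint from the zones of all earlier blocks, so the edges obtained earlier are kept.

\medskip
\noindent \emph{Four paths.} To prove (3), we may assume that every edge of $C$ in $G[U]$ is critical. A \emph{linkage} is a set of four disjoint paths in $G$ from $N(X_0)$ to $N(X_m)$. One exists by Menger's theorem. Let $Y$ be a piece with $X_m\subseteq Y\subseteq X_0$. Each path of a linkage intersects $N(Y)$, and so does this exactly once. The vertices of the path after that one are in $Y$, and the others are not.

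\smallskip
\noindent (4) \emph{Every critical edge of $G[U]$ belongs to every linkage.}
\smallskip

Let $uv$ be such an edge, and let $Y$ be given by (1). The piece $Y\cap X_0$ contains a minimal piece, which lies in $X_m$ by the definition of a block. So $Y'=(Y\cap X_0)\cup X_m$ is a piece. As $u\in U$, we have $u\in N(Y')$, and $v$ is the only neighbour of $u$ in $Y'$. Now $u$ lies on a path of the linkage and is not its last vertex. The next vertex is in $Y'$, so it is $v$. This proves (4).

Fix a linkage. Call a vertex of $U$ \emph{deep} if all its neighbours are in $U$. By (4), each deep vertex lies on a path of the linkage, and its two edges on that path are its two edges in $C$.

At most $4+8\Delta<10\Delta$ vertices of $X_0\setminus X_m$ are not deep. So among the $400\Delta^2$ non-empty layers $X_i\setminus X_{i+1}$ there are $40\Delta$ consecutive ones which consist of deep vertices. Divide these into five groups of $8\Delta$ consecutive layers. For each path of the linkage, mark the first group which it intersects, if any. Some group is unmarked. Write its union as $W=X_j\setminus X_k$. Every path which intersects $W$ also intersects an earlier group. Hence $j>0$, and the vertex of $N(X_j)$ on such a path is deep.

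Every edge leaving $W$ has an end in $N(X_j)\cup N(X_k)$, and $|W|\ge8\Delta$. Therefore
\begin{equation*}
|E(G[W])|\ge\tfrac12(5|W|-8\Delta)\ge2|W|. \tag{5}
\end{equation*}

We claim that at least three paths of the linkage intersect $W$. Suppose at most two do. Each intersects $W$ in a subpath. The edges of these subpaths belong to $C$, so by (4) they belong to every linkage. Thus neither subpath has a chord. Nor are there edges $xy'$ and $x'y$ with $x$ before $x'$ on one subpath and $y$ before $y'$ on the other, since we could use them to exchange the tails of the two paths. So at most $|W|-1$ edges join the two subpaths, and $G[W]$ has fewer than $2|W|$ edges. This contradicts (5).

\medskip
\noindent \emph{Rerouting.} By the claim, at least three vertices of $N(X_j)$ are deep. Each of them is joined to $X_j$ by exactly one edge of $C$. By parity, so is the fourth. Hence the edges of $C$ with an end in $X_j$ form two disjoint paths which cover $X_j$ and have their ends in $N(X_j)$.

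Contract a component of $G-(X_j\cup N(X_j))$ to a vertex $w$. Let $t_1,t_2,t_3,t_4$ be the vertices of $N(X_j)$ in their cyclic order around $w$. By planarity, $G[X_j\cup N(X_j)]$ does not contain disjoint paths from $t_1$ to $t_3$ and from $t_2$ to $t_4$. So we may assume that our two paths join $t_1$ to $t_2$ and $t_3$ to $t_4$.

Let $H$ have vertex set $X_j\cup N(X_j)$. Its edges are the edges of $G-F$ with an end in $X_j$, together with two new edges $t_2t_3$ and $t_4t_1$, drawn along $t_2wt_3$ and $t_4wt_1$. Then $H$ is Hamiltonian and hence 2-connected. Take the face in which $w$ was drawn as the outer face. Its boundary cycle $O$ contains both new edges.

We claim that $O$ contains an edge $e$ of $G$ which has a deep end and is not in the linkage. Suppose not. Consider a path of the linkage which intersects $W$. Its vertex in $N(X_j)$ is deep and lies on $O$. From that vertex, $O$ must follow the path through all its vertices in $W$. So $W\subseteq V(O)$. Since no edge of $F$ has an end in $W$, it follows that $G[W]$ is outerplanar, contrary to (5).

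The edge $e$ lies in $G[U]$, and by (4) it is not critical. Apply the three edge lemma to $t_2t_3$, $t_4t_1$ and $e$, and let $Z$ be the resulting cycle. A component of $H-V(Z)$ would lie in $X_j$ and have at most three neighbours in the 4-connected graph $G-F$. So $Z$ is a Hamiltonian cycle of $H$. Deleting the two new edges from $Z$ leaves two disjoint paths which, by planarity, again join $t_1$ to $t_2$ and $t_3$ to $t_4$. Substituting them for the two paths of $C$ gives a Hamiltonian cycle of $G-F$ through $e$. This proves (3), and with it the lemma. \hfill $\Box$

\bigskip

\noindent \emph{Proof of Theorem 2.} Let $\delta$ be as in Lemma~5, and put $K=500\Delta/\delta$. By Lemma~4, at most $\delta n/2$ edges are neither critical nor good. Take $F$ from Lemma~2 with $p=\min\{1/D,\delta/6\}$. By Markov's inequality, $|F|\le\delta n$ with probability at least $1/2$. In that event, Lemma~5 gives a Hamiltonian cycle which avoids $F$ and has at least $\delta n/2$ good edges.

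Any given Hamiltonian cycle with that many good edges avoids $F$ with probability at most $\exp(-cn)$, where $c=p\delta/(6D^2)$ depends only on $\Delta$. So the number $h$ of Hamiltonian cycles of $G$ satisfies $2h\ge\exp(cn)$. Every edge lies in a Hamiltonian cycle, so $h\ge2$ and $h^2\ge2h$. The theorem follows with $\beta=\exp(c/2)$. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{AAT20} A. Alahmadi, R. E. L. Aldred and C. Thomassen. Cycles in 5-connected triangulations. \emph{J. Combin. Theory Ser. B} \textbf{140} (2020) 27--44.

\bibitem{BV21} G. Brinkmann and N. Van Cleemput. 4-connected polyhedra have at least a linear number of hamiltonian cycles. \emph{European J. Combin.} \textbf{97} (2021) 103395.

\bibitem{GJVZ26} J. Goedgebeur, J. Jooken, T. Van den Eede and C. T. Zamfirescu. On the number of perfect matchings in planar graphs. arXiv:2606.22253.

\bibitem{HST79} S. L. Hakimi, E. F. Schmeichel and C. Thomassen. On the number of Hamiltonian cycles in a maximal planar graph. \emph{J. Graph Theory} \textbf{3} (1979) 365--370.

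\bibitem{LLN26} H. Liu, X. Liu and B. Ning. Every $r$-regular Hamiltonian graph with $r\ge17$ contains a second Hamilton cycle. arXiv:2611.06985.

\bibitem{LWY22} X. Liu, Z. Wang and X. Yu. Counting Hamiltonian cycles in planar triangulations. \emph{J. Combin. Theory Ser. B} \textbf{155} (2022) 256--277.

\bibitem{LQ22} O.-H. S. Lo and J. Qian. Hamiltonian cycles in 4-connected planar and projective planar triangulations with few 4-separators. \emph{SIAM J. Discrete Math.} \textbf{36} (2022) 1496--1501.

\bibitem{Ma71} W. Mader. Eine Eigenschaft der Atome endlicher Graphen. \emph{Arch. Math.} \textbf{22} (1971) 333--336.

\bibitem{Sa96} D. P. Sanders. On Hamilton cycles in certain planar graphs. \emph{J. Graph Theory} \textbf{21} (1996) 43--50.

\bibitem{Sh75} J. Sheehan. The multiplicity of Hamiltonian circuits in a graph. In: \emph{Recent Advances in Graph Theory}, Academia, Prague (1975) 477--480.

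\bibitem{TY94} R. Thomas and X. Yu. 4-connected projective-planar graphs are Hamiltonian. \emph{J. Combin. Theory Ser. B} \textbf{62} (1994) 114--132.

\bibitem{Th78} A. G. Thomason. Hamiltonian cycles and uniquely edge colourable graphs. \emph{Ann. Discrete Math.} \textbf{3} (1978) 259--268.

\bibitem{TZ21} C. Thomassen and C. T. Zamfirescu. 4-regular 4-connected Hamiltonian graphs with few Hamiltonian cycles. arXiv:2104.06347.

\bibitem{Tu56} W. T. Tutte. A theorem on planar graphs. \emph{Trans. Amer. Math. Soc.} \textbf{82} (1956) 99--116.

\bibitem{Za22} C. T. Zamfirescu. Regular graphs with few longest cycles. \emph{SIAM J. Discrete Math.} \textbf{36} (2022) 755--776.

\end{thebibliography}

\end{document}
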